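# Cochran's inequalities by counting cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cochran proved that the degrees of the higher-order Alexander polynomials of a non-trivial knot of genus $g$ satisfy $\delta_0\le\delta_1+1\le\delta_2+1\le\cdots\le 2g$. We give a short proof of the whole chain. Outside one trivial case, each of $\delta_0,\delta_1+1,\delta_2+1,\dots$ is the largest size of an independent set of edges in one fixed 2-complex. Independence passes from each level to the next because a non-zero minor stays non-zero. A count of cells shows that an independent set has at most $2g$ edges.

## 1. The theorem

Let $K$ be a null-homologous knot in a rational homology sphere, with exterior $E$ and group $G=\pi_1E$. Then $b_1(G)=1$. Put
$$N=N_0=\ker\big(G\to H_1(G;\mathbb Q)\big),\qquad N_{n+1}=\ker\big(N_n\to H_1(N_n;\mathbb Q)\big),\qquad R_n=\mathbb Z[N/N_n].$$
Each $N_n$ is normal in $G$, and each $N_n/N_{n+1}$ is torsion-free abelian. For a knot in $S^3$, $N_n$ is the ordinary derived subgroup $G^{(n+1)}$; we prove this known fact in §4. Homology has integer coefficients unless stated otherwise.

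The definition of the invariants rests on a classical fact. If a group has a finite normal series with torsion-free abelian factors, then its integral group ring $R$ is an Ore domain [P, pp. 591–592, 611]. So $R$ has a skew field of fractions $D$, which is flat over $R$ [Ste, II.3.5]. The *rank* of an $R$-module $M$ is $\operatorname{rk}M=\dim_D(D\otimes_RM)$. As over $\mathbb Z$:

- rank is additive in exact sequences, and $\operatorname{rk}R^q=q$;
- given generators of $M$, its rank is the supremum of the sizes of their finite linearly independent subfamilies.

Conjugation makes $H_1(N_n)$ an $R_n$-module. The degree of the $n$th higher-order Alexander polynomial is
$$\delta_n=\operatorname{rk}_{R_n}H_1(N_n)$$
[C, Definition 5.3(5)]. In particular, $\delta_0$ is the degree of the classical Alexander polynomial.

**Theorem** (Cochran [C, Theorems 5.4 and 7.1]). *If $K$ is non-trivial, that is, has genus $g\ge1$, then for every $n\ge1$,*
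$$\delta_0\le\delta_1+1\le\delta_2+1\le\cdots\le\delta_n+1\le 2g .$$

This is the main theorem of [C], including the extension of the genus bound to rational homology spheres given there.

## 2. Earlier proofs, and what is new

The proofs I know treat monotonicity and the genus bound by separate methods.

**Monotonicity.** Cochran realizes independent homology classes by a wedge of circles mapped into the infinite cyclic cover. He computes the twisted homology of the wedge and applies Strebel's injectivity theorem [Str] to the pair. The step from $\delta_0$ to $\delta_1$ is handled separately. Harvey [H2] streamlined this argument and extended it to groups of positive deficiency and to closed 3-manifolds. Friedl [F] gave another proof, using Reidemeister torsion and Dieudonné determinants. Related comparisons for $L^2$-invariants are in [FL] and [SP].

**The genus bound.** Cochran proves that the modules are torsion and localizes them to a skew Laurent polynomial ring. A Mayer–Vietoris sequence gives a presentation matrix $A+tB$. Its size is found by computing the twisted homology of a Seifert surface and of its complement. Harvey's estimate for such matrices [H1, Proposition 9.1] finishes the proof. The generalizations in [H1], [T] and [FL] also use this estimate.

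One can avoid the matrix estimate by translating cycles to either side of a lifted Seifert surface, as is done for commutative coefficients in [AD, §3]. That argument must first be supplied with the finite-dimensionality of the homology. Finite pieces of a cyclic cover are also used in [Ku] to bound $L^2$-Betti numbers of kernels.

**What is new.** The contribution here is the proof. It derives both halves of the theorem from one formula, (3) below, in which only subsets of a fixed set of edges appear.

| Step in the earlier proofs | Here |
|---|---|
| Prove first that the modules are torsion | Not needed; it is a corollary |
| Skew polynomial rings, or Reidemeister torsion | Not used |
| Twisted homology of the surface and its complement, Mayer–Vietoris, and the estimate for $A+tB$ | A count of edges and faces |
| Construct a wedge of circles at each level and compute its homology | The same set of edges serves at all later levels |
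| Distinguish the first step from the others | One argument for every step |

Two ingredients are borrowed. Lemma 1 goes back to Adams [A] and is the abelian case of Strebel's theorem; applying it relative to a graph is Cochran's idea. The module $M_n$ below is the usual homology relative to a base point, as in [H1]. We prove Lemma 1 in full. Beyond textbook topology, the proof uses only the properties of rank listed in §1.

## 3. The proof

We call 1-cells *edges* and 2-cells *faces*. Complexes may be infinite.

**Lemma 1.** *Let $U$ be a 2-complex and $W$ a subcomplex. Let $U'\to U$ be a regular cover with torsion-free abelian deck group $A$, and let $W'$ be the preimage of $W$. Let $k$ be $\mathbb Z$ or a field. If $H_2(U,W;k)=0$, then $H_2(U',W';k)=0$.*

*Proof.* Choose one lift of each cell outside $W$. The boundary map $C_2(U',W';k)\to C_1(U',W';k)$ becomes a matrix over the commutative domain $k[A]$, with one row for each face. The augmentation $k[A]\to k$ turns it into the boundary matrix of $(U,W)$. The rows of that matrix are independent, since $H_2(U,W;k)=0$ and there are no 3-cells.

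So any finitely many rows of the matrix over $k[A]$, say $q$ of them, have a $q\times q$ minor with non-zero augmentation. This minor is non-zero, so the $q$ rows are independent. ∎

**Lemma 2.** *There is a 2-complex $X$ with one vertex and $\pi_1X=N$ such that*

*(a) $H_2(X)=0$;*

*(b) every finite set of edges lies in a finite subcomplex with exactly $2g$ more edges than faces.*

*Proof.* Cut $E$ along a connected Seifert surface $V$ of genus $g$. The result is a compact connected 3-manifold with non-empty boundary and Euler characteristic $\chi(E)+\chi(V)=1-2g$. It is therefore homotopy equivalent to a 2-complex with one vertex, $m$ edges and $m-2g$ faces, for some $m$. Since $\pi_1V$ is free of rank $2g$, van Kampen's theorem gives
$$G=\big\langle\, x_1,\dots,x_m,\,t\ \big|\ r_1,\dots,r_{m-2g},\quad tu_jt^{-1}=v_j\ \ (1\le j\le 2g)\,\big\rangle,$$
where $r_i,u_j,v_j$ are words in the $x$'s.

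Let $P$ be the 2-complex of this presentation. It has $\chi(P)=0$ and $b_1(P)=1$, so the free abelian group $H_2(P)$ is zero. Since $b_1(G)=1$, the homomorphism $G\to\mathbb Z$ given by $t\mapsto1$, $x_i\mapsto0$ has kernel $N$. The corresponding infinite cyclic cover $P'$ has $H_2(P')=0$ by Lemma 1. The lifts of $t$ form a line through all the vertices of $P'$. Collapse this line to obtain $X\simeq P'$. This proves (a).

At each height $h\in\mathbb Z$, the complex $X$ has $m$ edges, the lifts of the $x_i$. It has $m-2g$ faces attached to the edges of height $h$, and $2g$ further faces attached to the edges of heights $h$ and $h+1$. So $L$ consecutive heights give a subcomplex with $Lm$ edges and
$$L(m-2g)+(L-1)\,2g=Lm-2g$$
faces. This proves (b). ∎

**Proof of the Theorem.** Let $X_n\to X$ be the cover with fundamental group $N_n$, so $X_0=X$. Its chain groups are free $R_n$-modules, with basis one chosen lift of each cell of $X$. Put
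$$M_n=C_1(X_n)/\partial C_2(X_n),\qquad d_n=\operatorname{rk}M_n .$$
We first show that
$$d_0\le d_1\le d_2\le\cdots\le 2g. \tag{1}$$

Regard a finite set $S$ of edges of $X$, together with the vertex, as a subgraph. Let $S_n$ be its preimage in $X_n$. Call $S$ *$n$-independent* if $H_2(X_n,S_n)=0$. The deck group of $X_{n+1}\to X_n$ is the torsion-free abelian group $N_n/N_{n+1}$, so by Lemma 1,
$$\text{every $n$-independent set is $(n+1)$-independent.} \tag{2}$$

*Monotonicity.* The empty set is $0$-independent by (a), hence $n$-independent for all $n$. Thus $\partial$ is injective on $C_2(X_n)$. For any $S$ it follows that
$$H_2(X_n,S_n)\;\cong\;\partial C_2(X_n)\cap C_1(S_n)\;=\;\ker\big(C_1(S_n)\to M_n\big).$$
So $S$ is $n$-independent exactly when the chosen lifts of its edges are linearly independent in $M_n$. The chosen lifts of all the edges generate $M_n$, and therefore
$$d_n=\sup\{\,|S| : S\text{ is $n$-independent}\,\}. \tag{3}$$
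Now (2) gives $d_n\le d_{n+1}$.

*The genus bound.* Let $S$ be $n$-independent, so that $\partial\colon C_2(X_n)\to C_1(X_n)/C_1(S_n)$ is injective. By (b), $S$ lies in a finite subcomplex with $e$ edges and $e-2g$ faces, for some $e$. Restricting to the cells over this subcomplex gives an injection
$$R_n^{\,e-2g}\hookrightarrow R_n^{\,e-|S|}.$$
Comparing ranks gives $|S|\le2g$. By (3), $d_n\le 2g$, which proves (1).

*From $d_n$ to $\delta_n$.* Since $X$ has one vertex, $C_0(X_n)=R_n$. Also $H_1(X_n)=H_1(N_n)$. So there is an exact sequence of $R_n$-modules
$$0\to H_1(N_n)\to M_n\xrightarrow{\ \partial\ }R_n\to\mathbb Z\to0 .$$
If $N_n=N$, then $R_n=\mathbb Z$, and the sequence gives $d_n=\delta_n$. If $N_n\ne N$, then $\mathbb Z$ has rank $0$, because it is killed by $\gamma-1$ for any $\gamma\neq1$ in $N/N_n$. In that case $d_n=\delta_n+1$.

If $\delta_0>0$, then $N_1\ne N$. Hence $d_0=\delta_0$ and $d_n=\delta_n+1$ for all $n\ge1$, and (1) is the Theorem.

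If $\delta_0=0$, then $N_n=N$ and $\delta_n=0$ for all $n$. The Theorem then reads $0\le1\le\cdots\le1\le2g$, which holds because $g\ge1$. ∎

## 4. Complements

**The ordinary derived series.** For $K\subset S^3$, Cochran states the Theorem using $G^{(n+1)}$ in place of $N_n$. The two agree by a result of Strebel [Str], which also follows from Lemma 1.

Here $H_1(P)=\mathbb Z$ and $H_2(P)=0$. So $N_0=G^{(1)}$, and $H_2(P;\mathbb F_p)=0$ for every prime $p$. Applying Lemma 1 to $P'\to P$ and then to each $X_{n+1}\to X_n$ gives $H_2(X_n;\mathbb F_p)=0$. By the universal coefficient theorem, $H_1(N_n)$ has no $p$-torsion for any $p$. Hence $N_{n+1}=[N_n,N_n]$, and $N_n=G^{(n+1)}$ by induction.

**Other series.** The proof of (1) used only that the $N_n$ are normal in $N=N_0$ with torsion-free abelian successive quotients. So (1) holds for every such series, with $d_n=\operatorname{rk}H_1(N_n)+1$ whenever $N_n\ne N$. The subgroups need not be normal in $G$, as they must be to define the skew polynomial ring.

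**Three further results of [C].** For a non-trivial knot in $S^3$, the following are immediate.

1. *The higher-order Alexander modules are torsion* [C, Theorem 3.1]. Let $a\in H_1(N_n)$. Since $\delta_n\le2g$, the elements $a,ta,\dots,t^{2g}a$ are dependent over $R_n$. So a non-zero element $\sum c_it^i$ of the domain $\mathbb Z[G/N_n]$ kills $a$.

2. *If the Alexander polynomial is not $1$, the derived series of $G$ never stabilizes* [C, Corollary 4.8]. In this case $\delta_0\ge2$, so $\delta_n\ge1$ for all $n$.

3. *If $\delta_0=2g$, every inequality in the Theorem is an equality.* This applies in particular to fibered and alternating knots [C, Proposition 9.1].

## References

[A] J. F. Adams, *A new proof of a theorem of W. H. Cockcroft*, J. London Math. Soc. 30 (1955), 482–488.

[AD] I. Agol and N. M. Dunfield, *Certifying the Thurston norm via SL(2,C)-twisted homology*, arXiv:1501.02136.

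[C] T. D. Cochran, *Noncommutative knot theory*, Algebr. Geom. Topol. 4 (2004), 347–398.

[F] S. Friedl, *Reidemeister torsion, the Thurston norm and Harvey's invariants*, arXiv:math/0508648.

[FL] S. Friedl and W. Lück, *$L^2$-Euler characteristics and the Thurston norm*, arXiv:1609.07805.

[H1] S. L. Harvey, *Higher-order polynomial invariants of 3-manifolds giving lower bounds for the Thurston norm*, Topology 44 (2005), 895–945.

[H2] S. L. Harvey, *Monotonicity of degrees of generalized Alexander polynomials of groups and 3-manifolds*, arXiv:math/0501190.

[Ku] M. Kudlinska, *Thurston norm for coherent right-angled Artin groups via $L^2$-invariants*, arXiv:2411.02516.

[P] D. S. Passman, *The Algebraic Structure of Group Rings*, Wiley, 1977.

[SP] P. Sánchez-Peralta, *Simon's knot genus problem and Lewin 3-manifold groups*, arXiv:2603.26580.

[Ste] B. Stenström, *Rings of Quotients*, Springer, 1975.

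[Str] R. Strebel, *Homological methods applied to the derived series of groups*, Comment. Math. Helv. 49 (1974), 302–332.

[T] V. Turaev, *A homological estimate for the Thurston norm*, arXiv:math/0207267.
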